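\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\Lrad}{L^2_{\textup{rad}}}
\newcommand{\Leven}{L^2_{\textup{even}}}
\newcommand{\one}{\mathbf{1}}

\title[A short proof of a sharpened Strichartz estimate]{A short proof of the sharpened $L^8_t L^4_x$-Strichartz estimate for even initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

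\begin{document}

\begin{abstract}
Gon\c{c}alves conjectured an inequality for coordinate-wise even functions on $\R^4$ which sharpens the $L^8_t L^4_x$-Strichartz estimate, and Suzuki recently proved it with the optimal constant $(17-\sqrt{97})/32$.
We give a short, self-contained proof of this theorem, including the optimality.
The proof tests eigenfunctions against Gaussians and applies a maximum principle.
It uses no expansion in spherical harmonics, and the constant is read off from a $2 \times 2$ matrix.
\end{abstract}
\maketitle

\section{Introduction} \label{section:introduction}
Among the Strichartz estimates for the free Schr\"odinger equation (see Strichartz \cite{Str1977}, Ginibre and Velo \cite{GV1985}, and Keel and Tao \cite{KT1998}), only a few are known with their optimal constants.
Two of these are due to Foschi \cite{Fos2007} and to Hundertmark and Zharnitsky \cite{HZ2006}. A third is
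\begin{equation} \label{eq:481}
\norm{ e^{it\Delta} u_0 }_{L^8_t L^4_x(\R \times \R)}^8 \leq \frac{1}{4} \norm{u_0}_{L^2(\R)}^8 ,
\end{equation}
whose extremizers are the Gaussians; see Carneiro \cite[Corollary 2]{Car2009} and Bennett, Bez, Carbery, and Hundertmark \cite[Theorem 1.1]{BBCH2009}.

Let $\Lrad$ denote the space of radial functions in $L^2(\R^4)$, and $\Leven$ the space of functions in $L^2(\R^4)$ that are even in each of $x_1, \ldots, x_4$.
Norms, inner products, and distances without subscripts are those of $L^2(\R^4)$.
Gon\c{c}alves \cite{Gon2019} proposed the following inequality.
Applied to $f = u_0 \otimes u_0 \otimes u_0 \otimes u_0$, it sharpens \eqref{eq:481} for even $u_0$.
\begin{conjecture}[{\cite[Conjecture 2]{Gon2019}}] \label{conj:481}
There is $\beta > 0$ such that, for every $f \in \Leven$, the function
\begin{equation} \label{eq:U}
U(x_1, x_2, t) \coloneqq (e^{it\Delta} f)(x_1, x_2, x_1, x_2)
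\end{equation}
satisfies
\begin{equation} \label{eq:main}
\norm{U}_{L^2(\R^2_x \times \R_t)}^2 \leq \frac{1}{4} \left( \norm{f}^2 - \beta \dist(f, \Lrad)^2 \right) .
\end{equation}
\end{conjecture}
The companion conjecture for the $L^6$ estimate was settled by Gon\c{c}alves and Zagier \cite[Corollary 1.2]{GZ2022}, and Conjecture \ref{conj:481} by Suzuki \cite{Suz2026}.
\begin{theorem}[{\cite[Theorem 1.2]{Suz2026}}] \label{thm:481}
The inequality \eqref{eq:main} is valid for all $f \in \Leven$ if and only if
\[
\beta \leq \frac{17 - \sqrt{97}}{32} .
\]
\end{theorem}
The proof in \cite{Suz2026} estimates a mean of four projections on each space of spherical harmonics on $\mathbb{S}^3$.
It establishes five bounds according to degree and parity, using Koornwinder's basis, the Duncan--Taylor formula, and an integral of Legendre polynomials.
The degrees $4$ and $8$ are then treated separately, through $3 \times 3$ and $6 \times 6$ matrices found with machine assistance.

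The purpose of this paper is to prove Theorem \ref{thm:481} by a single argument, with no distinction between degrees.
As in \cite{Suz2026}, we start from the projection formula of \cite{HZ2006}, which leads to an eigenvalue problem.
We then pair an eigenfunction with a four-parameter family of Gaussians.
This turns the eigenvalue equation into a mean value property in the parameters, and comparison with one non-negative quadratic form bounds the eigenvalue.
The calculation that finds this form also produces an extremizer.

The method comes from probability.
After a rotation of the coordinates, the mean of projections in \cite{Suz2026} is the transition operator of Kac's walk \cite{Kac1956} with collisions along the edges of a $4$-cycle.
The averaging of the Gaussian parameters is then the \emph{hidden parameter model} of De Masi, Ferrari, and Gabrielli \cite{DFG2023}, and our identity \eqref{eq:R Gaussian} is a case of the duality of Giardin\`a, Redig, and van Tol \cite[Section 2.2]{GRT2024}.
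Kim, Quattropani, and Sau \cite{KQS2025} used this model to estimate spectral gaps.
Closest to our argument is the work of Caputo, Quattropani, and Sau \cite[Theorem 1.1]{CQS2026}, who used it to show that, on any graph, the spectral gap for the energies of Kac's walk is attained by a polynomial of degree at most two.
Proposition \ref{prop:upper bound} below is an instance of their principle.
Our contribution is to connect Conjecture \ref{conj:481} with these ideas and to give a direct proof in this case. No result from the papers cited above is assumed.

\subsection*{Organization of the paper}
Section \ref{section:preliminaries} defines the relevant projections and computes their action on Gaussians.
Section \ref{section:equivalent} restates Conjecture \ref{conj:481} as an eigenvalue problem, which is solved in Section \ref{section:proof}.

\section{Preliminaries} \label{section:preliminaries}
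\subsection{Three orthogonal projections}
From now on, we write functions on $\R^4$ in the orthonormal coordinates
\[
(y_1, y_2, y_3, y_4) \coloneqq \frac{1}{\sqrt{2}} (x_1 + x_3, \, x_2 + x_4, \, x_1 - x_3, \, x_2 - x_4) .
\]
The space $\Leven$ keeps its meaning. It consists of the functions invariant under the sign changes of $x_1, \ldots, x_4$, and this group is generated by
\begin{equation} \label{eq:generators}
y_1 \leftrightarrow y_3 , \quad y_2 \leftrightarrow y_4 , \quad (y_1, y_3) \mapsto -(y_1, y_3) , \quad (y_2, y_4) \mapsto -(y_2, y_4) .
\end{equation}
Let $P$ be the average over this group, $\Pi$ the average over $O(4)$, and $R$ the average over the rotations in the variables $(y_3, y_4)$:
\begin{equation} \label{eq:R}
Rf(y) = \frac{1}{2\pi} \int_0^{2\pi} f(y_1, y_2, r \cos\theta, r \sin\theta) \, d\theta , \qquad r \coloneqq \sqrt{y_3^2 + y_4^2} .
\end{equation}
These three operators are orthogonal projections on $L^2(\R^4)$, and the ranges of $P$ and $\Pi$ are $\Leven$ and $\Lrad$.
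All three fix radial functions, commute with multiplication by them, and map polynomials to polynomials without raising the degree.
We set
\[
T \coloneqq PR .
\]
Since $\ip{Tf}{g} = \ip{Rf}{g}$ for $f, g \in \Leven$, the operator $T$ is self-adjoint on $\Leven$.

\subsection{Gaussians}
For $a \in (0, \infty)^4$, let
\[
g_a(y) \coloneqq \exp( - a_1 y_1^2 - a_2 y_2^2 - a_3 y_3^2 - a_4 y_4^2 ) .
\]
By \eqref{eq:generators}, $P$ acts on functions of $y_1^2, \ldots, y_4^2$ as the average over the group of coordinate permutations $\Gamma \coloneqq \{ \mathrm{id}, (13), (24), (13)(24) \}$.
This fact and \eqref{eq:R} give
\begin{gather}
P g_a = \frac{1}{4} \sum_{\sigma \in \Gamma} g_{\sigma a} , \label{eq:P Gaussian} \\
R g_a = \frac{1}{2\pi} \int_0^{2\pi} g_{(a_1, a_2, c_\theta, c_\theta)} \, d\theta , \qquad c_\theta \coloneqq a_3 \cos^2\theta + a_4 \sin^2\theta . \label{eq:R Gaussian}
\end{gather}
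Accordingly, for a continuous function $F$ of the parameter $a$, we define
\[
\widetilde{P} F(a) \coloneqq \frac{1}{4} \sum_{\sigma \in \Gamma} F(\sigma a) , \qquad
\widetilde{R} F(a) \coloneqq \frac{1}{2\pi} \int_0^{2\pi} F(a_1, a_2, c_\theta, c_\theta) \, d\theta ,
\]
and $\widetilde{T} \coloneqq \widetilde{P} \widetilde{R}$.
For $f \in L^2(\R^4)$, the function $Lf(a) \coloneqq \ip{f}{g_a}$ is smooth on $(0, \infty)^4$.
As $P$ and $R$ are self-adjoint, \eqref{eq:P Gaussian} and \eqref{eq:R Gaussian} say that $LP = \widetilde{P} L$ and $LR = \widetilde{R} L$. Hence
\begin{equation} \label{eq:intertwining}
LT = \widetilde{T} L .
\end{equation}
If $a$ lies in the cube $I \coloneqq [1, 2]^4$, then $\widetilde{T} F(a)$ is an average of values of $F$ on $I$. Therefore,
\begin{equation} \label{eq:monotone}
\abs{F} \leq G \text{ on } I \quad \implies \quad \abs{\widetilde{T} F} \leq \widetilde{T} G \text{ on } I .
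\end{equation}

\section{An eigenvalue problem equivalent to Conjecture \ref{conj:481}} \label{section:equivalent}
The following formula is due to Hundertmark and Zharnitsky, who stated it for tensor products. We include a proof for general $f$.
\begin{proposition}[{cf.\ \cite[Theorem 1.3]{HZ2006}}] \label{prop:HZ}
For $f \in L^2(\R^4)$, the function \eqref{eq:U} satisfies
\[
\norm{U}_{L^2(\R^2_x \times \R_t)}^2 = \frac{1}{4} \ip{Rf}{f} .
\]
\end{proposition}
\begin{proof}[Proof of Proposition \ref{prop:HZ}]
We may take $f$ to be a Schwartz function, the map $f \mapsto U$ being extended to $L^2$ by continuity as usual.
Write $y = (y', y'') \in \R^2 \times \R^2$. Then $U$ is the value of $e^{it\Delta} f$ at $y' = \sqrt{2} (x_1, x_2)$, $y'' = 0$.
We use the unitarity of $e^{it\Delta_{y'}}$ and the kernel of $e^{it\Delta_{y''}}$, substitute $s = \abs{y''}^2$ and $\tau = 1/(4t)$, and apply Plancherel's theorem:
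\begin{align*}
\norm{U}_{L^2(\R^2_x \times \R_t)}^2
&= \frac{1}{2} \int_{\R^2} \int_{\R} \left\lvert \frac{1}{4\pi t} \int_{\R^2} e^{i \abs{y''}^2/(4t)} f(y', y'') \, dy'' \right\rvert^2 dt \, dy' \\
&= \frac{1}{8} \int_{\R^2} \int_{\R} \left\lvert \int_0^\infty e^{i s \tau} Rf(y', \sqrt{s}, 0) \, ds \right\rvert^2 d\tau \, dy' \\
&= \frac{\pi}{4} \int_{\R^2} \int_0^\infty \abs{ Rf(y', \sqrt{s}, 0) }^2 \, ds \, dy'
= \frac{1}{4} \norm{Rf}^2 . \qedhere
\end{align*}
\end{proof}
Let $H$ be the orthogonal complement of $\Lrad$ in $\Leven$, and let $X$ consist of the functions in $H$ of the form $p(y) e^{-\abs{y}^2}$ with $p$ a polynomial.
Since $T$ is self-adjoint on $\Leven$ and fixes $\Lrad$, it preserves $H$, and hence also $X$.
\begin{proposition} \label{prop:equivalent}
The inequality \eqref{eq:main} is valid for all $f \in \Leven$ if and only if every eigenvalue of $T$ on $X$ is at most $1 - \beta$.
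\end{proposition}
\begin{proof}[Proof of Proposition \ref{prop:equivalent}]
Write $f \in \Leven$ as $\Pi f + h$ with $h \in H$. Then $\dist(f, \Lrad) = \norm{h}$ and
\[
\ip{Rf}{f} = \norm{\Pi f}^2 + \ip{Th}{h} = \norm{f}^2 - \norm{h}^2 + \ip{Th}{h} .
\]
By Proposition \ref{prop:HZ}, the inequality \eqref{eq:main} thus reads $\ip{Th}{h} \leq (1 - \beta) \norm{h}^2$.
The functions $p(y) e^{-\abs{y}^2}$ are dense in $L^2(\R^4)$, and applying the projection $P - \Pi$ shows that $X$ is dense in $H$.
Bounding the degree of $p$, we see that $X$ is an increasing union of finite-dimensional $T$-invariant subspaces.
The claim follows by diagonalizing $T$ on each of them.
\end{proof}

\section{Proof of Theorem \ref{thm:481}} \label{section:proof}
Throughout this section, we write
\[
\kappa \coloneqq \frac{\sqrt{97} - 1}{16} \in (0, 1) , \qquad \lambda \coloneqq \frac{1 + \kappa}{2} = \frac{15 + \sqrt{97}}{32} ,
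\]
so that $8\kappa^2 + \kappa = 3$. We also set
\[
Q_{jk}(a) \coloneqq (a_j - a_k)^2 , \qquad Y_{jk}(y) \coloneqq \Real (y_j + i y_k)^4 = y_j^4 - 6 y_j^2 y_k^2 + y_k^4
\]
for $j \neq k$, and
\begin{align*}
Q &\coloneqq Q_{13} + Q_{24} + \kappa ( Q_{12} + Q_{23} + Q_{34} + Q_{14} ) , \\
Y &\coloneqq Y_{13} + Y_{24} + \kappa ( Y_{12} + Y_{23} + Y_{34} + Y_{14} ) .
\end{align*}
The theorem rests on two facts.
\begin{proposition} \label{prop:explicit}
We have $\widetilde{T} Q = \lambda Q$ and $TY = \lambda Y$.
\end{proposition}
\begin{proposition} \label{prop:upper bound}
Every eigenvalue of $T$ on $X$ is at most $\lambda$.
\end{proposition}
\begin{proof}[Proof of Theorem \ref{thm:481}]
The polynomial $Y$ is invariant under \eqref{eq:generators}, and $Y(1, 0, 0, 0) = 1 + 2\kappa \neq 0$.
Moreover, $\Pi Y = 0$, because each $Y_{jk}$ has mean zero under the rotations in $(y_j, y_k)$.
Thus $Y e^{-\abs{y}^2}$ is a non-zero element of $X$.
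By Propositions \ref{prop:explicit} and \ref{prop:upper bound}, $\lambda$ is the largest eigenvalue of $T$ on $X$.
Proposition \ref{prop:equivalent} now shows that \eqref{eq:main} is valid exactly when $\beta \leq 1 - \lambda = (17 - \sqrt{97})/32$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:explicit}]
The means of $\cos^2\theta$, $\cos^2\theta \sin^2\theta$, and $\cos^4\theta$ are $1/2$, $1/8$, and $3/8$.
Let $j \in \{1, 2\}$. Since
\[
(a_j - c_\theta)^2 = Q_{j3} \cos^2\theta + Q_{j4} \sin^2\theta - Q_{34} \cos^2\theta \sin^2\theta ,
\]
we have
\begin{equation} \label{eq:rules}
\widetilde{R} Q_{12} = Q_{12} , \quad \widetilde{R} Q_{34} = 0 , \quad
\widetilde{R} Q_{j3} = \widetilde{R} Q_{j4} = \tfrac{1}{2} (Q_{j3} + Q_{j4}) - \tfrac{1}{8} Q_{34} .
\end{equation}
For $D \coloneqq Q_{13} + Q_{24}$ and $E \coloneqq Q_{12} + Q_{23} + Q_{34} + Q_{14}$, this gives
\[
\widetilde{R} D = \tfrac{1}{2} (D + Q_{14} + Q_{23}) - \tfrac{1}{4} Q_{34} , \qquad \widetilde{R} E = \widetilde{R} D + Q_{12} .
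\]
The group $\Gamma$ fixes $D$ and permutes the four terms of $E$ transitively, so $\widetilde{P}$ sends each of these terms to $E/4$. Hence
\[
\widetilde{T} D = \tfrac{1}{2} D + \tfrac{3}{16} E , \qquad \widetilde{T} E = \tfrac{1}{2} D + \tfrac{7}{16} E .
\]
As $Q = D + \kappa E$ and $3 + 7\kappa = 8\kappa(1 + \kappa)$, we conclude that
\[
\widetilde{T} Q = \frac{1 + \kappa}{2} D + \frac{3 + 7\kappa}{16} E = \lambda Q .
\]
The polynomials $Y_{jk}$ obey the same rules \eqref{eq:rules} under $R$. Indeed, \eqref{eq:R} gives $R Y_{12} = Y_{12}$, $R Y_{34} = 0$, and
\[
R Y_{j3} = R Y_{j4} = y_j^4 - 3 y_j^2 r^2 + \tfrac{3}{8} r^4 = \tfrac{1}{2} (Y_{j3} + Y_{j4}) - \tfrac{1}{8} Y_{34} .
\]
Since $P$ acts on them as the average over $\Gamma$, the same calculation yields $TY = \lambda Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper bound}]
Let $f \in X \setminus \{0\}$ satisfy $Tf = \mu f$. Since $\lambda > 1/2$, we may assume that $\mu > 1/2$.
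Put $F \coloneqq Lf$ and $\one \coloneqq (1, 1, 1, 1)$. By \eqref{eq:intertwining}, we have $\widetilde{T} F = \mu F$.

First, we show that $F$ does not vanish identically on $I$.
The function $Rf$ is a polynomial times $e^{-\abs{y}^2}$, and it is even in $y_3$ and in $y_4$.
It is also even in $y_1$ and in $y_2$: substitute $\pi - \theta$ or $-\theta$ for $\theta$ in \eqref{eq:R}, and use the last two symmetries in \eqref{eq:generators}.
Hence $Rf$ is a finite linear combination of the functions $y^{2\alpha} e^{-\abs{y}^2}$, where $\alpha$ is a multi-index.
Since $\ip{f}{Rf} = \mu \norm{f}^2 \neq 0$, at least one of the derivatives
\[
\partial^\alpha F(\one) = (-1)^{\abs{\alpha}} \ip{f}{ y^{2\alpha} e^{-\abs{y}^2} }
\]
is non-zero, which proves the claim.

Next, we show that $\abs{F}$ is bounded on $I$ by a multiple of $Q$.
Let $s > 0$ and $w \coloneqq y_1^2 - y_2^2 + y_3^2 - y_4^2$. Then $Tw = P(y_1^2 - y_2^2) = w/2$.
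Thus $w e^{-s\abs{y}^2} \in \Leven$ is an eigenfunction of $T$ with eigenvalue $1/2 \neq \mu$, and so it is orthogonal to $f$.
We also have $f \perp \Lrad$, $f = Pf$, and $P(y_j^2) = (\abs{y}^2 \pm w)/4$. Consequently,
\[
F(s\one) = \ip{f}{e^{-s\abs{y}^2}} = 0 , \qquad
\partial_j F(s\one) = - \ip{f}{ P(y_j^2) e^{-s\abs{y}^2} } = 0 \quad (1 \leq j \leq 4) .
\]
Taylor's formula at the point $a_1 \one \in I$ now gives
\[
\abs{F(a)} \leq C \abs{a - a_1 \one}^2 \leq C \kappa^{-1} Q(a) , \qquad a \in I ,
\]
where $C$ depends only on a bound for the second derivatives of $F$ on $I$.

Finally, let $M$ be the least constant such that $\abs{F} \leq MQ$ on $I$. We have shown that $0 < M < \infty$.
By \eqref{eq:monotone} and Proposition \ref{prop:explicit},
\[
\mu \abs{F} = \abs{\widetilde{T} F} \leq M \widetilde{T} Q = \lambda M Q \quad \text{on } I .
\]
The minimality of $M$ forces $M \leq \lambda M / \mu$, that is, $\mu \leq \lambda$.
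\end{proof}

\section*{Use of Artificial Intelligence}
This paper was written by an AI system. No computer algebra was used, and every calculation needed for the proof appears in the text.

\end{document}
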